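\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Stat}[Thm]{Statement}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Weighted globally coupled maps: Loss of ergodicity in arbitrary dimension and its recovery at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the breaking of inversion symmetry in systems of $N$ globally coupled doubling maps with positive weights, as the coupling strength $\epsilon$ approaches the end $\tfrac12$ of the expanding regime. For every $N\geq 3$ and every distribution in which one unit carries more than half of the weight, we prove that asymmetric invariant unions of polytopes exist, in arbitrarily large number, for a set of $\epsilon$ of logarithmic density one. Under an explicit condition on the weights, such a union exists for all $\epsilon$ close to $\tfrac12$.

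For three units, we prove symmetry breaking for every distribution. We also determine, up to countably many curves, the distributions for which it holds for all $\epsilon$ close to $\tfrac12$. The criterion is arithmetic. On the open set where it fails, ergodicity is lost and recovered infinitely many times as the coupling increases.
\end{abstract}

\section{Introduction}
This paper is concerned with the loss of ergodicity in a basic model of interacting chaotic units \cite{KY10,F14}. The model consists of $N$ doubling maps of the circle, coupled through a piecewise affine mean field of strength $\epsilon$, to which unit $i$ contributes with weight $\rho_i$. It is expanding for $\epsilon<\tfrac12$ and it commutes with the inversion of all coordinates. At weak coupling, there is a single absolutely continuous invariant probability measure ({\bf acim}) \cite{KK92}. Simulations indicate that asymmetric acims appear when $\epsilon$ gets close to $\tfrac12$ \cite{F14,F20,FS22}.

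The usual way to confirm such observations is to exhibit an invariant union of polytopes which is disjoint from its symmetric image (AsIUP). For equal weights, this was done analytically for $N=3$ in \cite{F14,SB16} and for $N=4$ in \cite{S18}, and with the help of a computer, at particular values of $\epsilon$, for $N\leq 6$ in \cite{F20}. Fernandez and S\'elley \cite{FS22} turned these constructions into a systematic method. They obtained a further AsIUP for $N=4$, and they treated three units when two of the weights are equal or sufficiently close. They left open both the remaining three-unit distributions and larger numbers of units. In arbitrary dimension, Fernandez and Vernier \cite{FV22} proved symmetry breaking for maps of the simplex designed as substitutes for the coupled maps.

We address the two questions left in \cite{FS22}, for the coupled maps themselves. Call {\bf majority unit} a unit whose weight exceeds $\tfrac12$.
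\begin{itemize}
\item For every $N\geq 3$ and every distribution with a majority unit, AsIUP exist for most values of $\epsilon$ near $\tfrac12$. They exist for all these values if, for instance, no other unit holds three quarters of the remaining weight (Statement \ref{ALLN}).
\item For $N=3$ without majority unit, an explicit AsIUP exists for all $\epsilon\in[\tfrac{5-\sqrt{17}}2,\tfrac12)$ (Statement \ref{NOMAJ}). Hence the symmetry gets broken for every three-unit distribution.
\item One would expect that, for every distribution, it remains broken beyond some threshold. This is false. For $N=3$, we find the distributions for which it is true, up to a set of measure zero (Statement \ref{SHARP}).
\end{itemize}

The approach uses no numerical input. When there is a majority unit, the dynamics near its antipode can be renormalized many times, as for the symmetric Lorenz maps of \cite{P79}, which govern the system of two units \cite{F14,SB16}. For $N\geq 3$, there are two kinds of steps, which can be renormalized independently. An AsIUP appears each time their sizes come into a suitable ratio, and it is an arithmetic question to decide whether this happens.

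Section \ref{S-PRINC} introduces the dynamics, its renormalization and the mechanism that produces AsIUP. The results on ergodicity are stated in Section \ref{S-APPLI}, and Section \ref{S-CONCL} lists what remains open. The longer proofs are in the Appendices.

\section{Renormalization and two-cluster invariant sets: principles}\label{S-PRINC}
\subsection{The dynamics and related notions}
{\bf The coupled maps:} Throughout, a {\bf distribution} is a vector $\rho$ with $0<\rho_1\leq\cdots\leq\rho_N$ and $\sum_i\rho_i=1$, where $N\geq 3$. For $\epsilon\in(0,\tfrac12)$, the map $F_{\rho,\epsilon}$ of $\T^N$ is defined by
\[
(F_{\rho,\epsilon}u)_i=2\Big(u_i+\epsilon\sum_{j=1}^N\rho_j\,g(u_j-u_i)\Big)\ \text{mod}\ 1,
\]
where $g$ is 1-periodic and $g(u)=u$ for $|u|<\tfrac12$. Orbits that hit a discontinuity form a null set and are ignored. We put
\[
a=2(1-\epsilon)\quad\text{and}\quad \eta=a-1=1-2\epsilon .
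\]
The definition amounts to the following rule for relative positions.
\begin{equation}
\begin{array}{c}
\text{An arc of length $d$ between two units becomes one of length $ad+(1-\eta)w$,}\\
\text{where $w$ is the total weight of the units whose antipodes lie in the arc.}
\end{array}
\label{RULE}
\end{equation}

\noindent
{\bf The reduced map:} Let $I=\{1,\dots,N-1\}$ and let $x_i=u_i-u_N-\tfrac12\in(-\tfrac12,\tfrac12)$, $i\in I$, be the positions relative to the antipode of unit $N$. They evolve under a piecewise affine map $G=G_{\rho,\epsilon}$ with linear part $a\,\text{Id}$, which commutes with $\Sigma=-\text{Id}$. Up to an affine automorphism of $\T^{N-1}$, this is the reduced map of \cite{FS22}.
\medskip

\noindent
{\bf Invariant sets:} As in \cite{FS22}, an {\bf IUP} is a non-empty finite union $U$ of open polytopes such that $G(U)\subset U$. It is an {\bf AsIUP} if moreover $U\cap\Sigma U=\emptyset$. We rely on the following result.
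\begin{Thm}[Tsujii \cite{T01}]
An expanding piecewise affine map of a bounded polytope, with finitely many polytope domains, has a finite non-zero number of ergodic acims. Their basins are open modulo null sets, and they cover almost every point.
\label{TSUJII}
\end{Thm}
Thus an AsIUP and its symmetric image carry distinct acims. The same holds for their pre-images in $\T^N$ and the map $F_{\rho,\epsilon}$. We call $G$ {\bf ergodic} if it has a unique acim. In that case, there is no AsIUP.

\subsection{Renormalization in presence of a majority unit}
For $J\subset I$, let $\rho(J)=\sum_{i\in J}\rho_i$, let $\one_J$ be the indicator vector of $J$, and let $\one=\one_I$. Assume that $m:=\rho(I)<\tfrac12$, and that $\eta$ is so small that $(1-\eta)m+\eta<\tfrac12$.

The {\bf pattern} of $x$ is the set $J=\{i:x_i<0\}$. It is {\bf pure} if $J\in\{\emptyset,I\}$ and {\bf mixed} otherwise. We use the same words for orthants and for steps of the dynamics. If $|x_i-x_j|<\tfrac12$ for all $i,j$, then \eqref{RULE} gives
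\begin{equation}
Gx=ax+b_J,\quad\text{where}\quad b_J=\mu(I)\one_J-\mu(J)\one+\eta\left(\one_J-\tfrac12\one\right)
\label{BJ}
\end{equation}
and $\mu=(1-\eta)\rho$. Notice that $b_{I\setminus J}=-b_J$, and that each coordinate $b_{J,i}$ has the sign opposite to that of $x_i$. Formula \eqref{BJ} holds on the two pure orthants, and whenever $|x_i|\leq|b_{J,i}|$ for all $i$. Let
\[
a_k=a^{2^k},\qquad \pi_k=\prod_{i=0}^{k-1}(a_i-1),\qquad \xi_k=\frac{\pi_k}{a_k-1},\qquad\text{so that}\quad \xi_{k+1}=\frac{\pi_k}{1+a_k}.
\]
\begin{Lem}
Let $k\geq 1$ be such that $a_k\leq 2$, and let $x$ have pattern $J$.

\noindent
(i) If $|x_i|<|b_{J,i}|\,\pi_{k-1}/a_{k-1}$ for all $i$, then $G^{2^k}x=a_kx+\pi_kb_J$.

\noindent
(ii) If moreover $|x_i|<|b_{J,i}|\,\xi_k$ for all $i$, then $|(G^nx)_i|>|b_{J,i}|\,\xi_k$ for all $i$ and $0<n<2^k$.
\label{RENORM}
\end{Lem}
\noindent
{\sl Proof.} We pass from $k$ to $k+1$, using \eqref{BJ} when $k=0$. Let $|x_i|<|b_{J,i}|\pi_k/a_k$ for all $i$. Since $\pi_k\leq\xi_k$, we have $x':=G^{2^k}x=a_kx+\pi_kb_J$. This point has pattern $I\setminus J$, and $|x_i'|=|b_{J,i}|\pi_k-a_k|x_i|$. Hence $G^{2^k}x'=a_kx'-\pi_kb_J=a_{k+1}x+\pi_{k+1}b_J$. If $|x_i|<|b_{J,i}|\xi_{k+1}$, then $|x'_i|>|b_{J,i}|\xi_{k+1}$. The other intermediate iterates are covered by the induction hypothesis. \hfill $\Box$
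\medskip

We may use one level $k$ for the pure patterns and another level $l$ for the mixed ones. In the variable $z=x/\pi_l$, this gives the {\bf renormalized map}
\begin{equation}
Tz=\begin{cases}Az-\tau\one&\text{if }J=\emptyset,\\ Az+\tau\one&\text{if }J=I,\\ Bz+b_J&\text{otherwise,}\end{cases}
\label{DEFT}
\end{equation}
where $J$ is the pattern of $z$, and where $A=a_k$, $B=a_l$ and $\tau=\eta\pi_k/(2\pi_l)$.
\begin{Cor}
Let $\epsilon\to\tfrac12$ along a sequence, with levels $l>k\geq 0$ such that $B\to1$ and $\tau$ has a positive limit. Suppose that $T$ has an AsIUP $U\subset\{c<\|z\|_\infty<C\}$, with $c,C>0$ fixed. Then, far enough in the sequence, $G$ has an AsIUP which avoids $\{\|x\|_\infty\leq c\pi_l\}$, and whose orbits all visit $\{\|x\|_\infty<C\pi_l\}$.
\label{LIFT}
\end{Cor}
\noindent
{\sl Proof.} We have $\xi_l/\pi_l\to\infty$ and $\eta\xi_k/\pi_l\to\infty$. By Lemma \ref{RENORM}, on $\pi_lU$, the map $T$ represents the first return of $G$ to the cube $\{\|x\|_\infty<C\pi_l\}$. The union of $\pi_lU$ and of its intermediate images is therefore an IUP. If it met its symmetric image, the next visit of a common point to the cube would lie in $\pi_l(U\cap\Sigma U)=\emptyset$. \hfill $\Box$

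\subsection{Two-cluster AsIUP of the renormalized maps}\label{S-TWO}
In this subsection, $(\rho_i)_{i\in I}$ are arbitrary positive numbers with sum $m$. Split $I$ into two non-empty {\bf clusters} $S$ and $S'$, of weights $p=\rho(S)\leq q=\rho(S')$, so that $q-p$ is minimal. Then
\begin{equation}
\rho_i\geq q-p\quad\text{for all}\ i\in S'.
\label{OPT}
\end{equation}
Indeed, this is clear if $S'$ is a singleton, and otherwise moving a lighter unit to $S$ would improve the partition. We call a number $t$ {\bf admissible} if $q-p<2t<q+p$ and if at least one of the following holds:
\[
t<p,\qquad S'\ \text{is a singleton},\qquad t=p=\tfrac{q}2 .
\]
\begin{Pro}
Let $t$ be admissible. Consider a sequence of maps defined by \eqref{BJ} and \eqref{DEFT}, with free parameters $A,B>1$, $\tau$, $\mu$ and $\eta\geq 0$, such that
\[
\delta:=B-1\to0,\quad \frac{A-1}{\delta}\to\kappa\in(0,\infty),\quad \frac{\eta}{2\delta}\to\gamma\in[0,\tfrac{t}2],\quad \mu\to\rho,\quad\tau\to t .
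\]
If $t=\rho(J)$ for some $J\subset I$, assume also that $\mu-\rho$ and $\tau-t$ are $O(\delta)$. Then, far enough in the sequence, $T$ has an AsIUP, which stays bounded and bounded away from the origin.
\label{TRAP}
\end{Pro}
The proof is in Appendix \ref{A-TRAP}. The AsIUP is built around the points $\tau\one_{S'}$ and $-\tau\one_S$, at which one cluster sits on the discontinuities. The cluster may be split there in many ways, but it is always reassembled a few steps later. This property replaces the enumeration of atoms and makes the argument independent of the dimension.

\section{Application to the loss of ergodicity in the coupled maps}\label{S-APPLI}
\subsection{AsIUP for an arbitrary number of units}
A set $E\subset(0,\tfrac12)$ has {\bf logarithmic density one} if
\[
\lim_{\Theta\to\infty}\tfrac1\Theta\,\text{Leb}\left\{\theta\in(0,\Theta)\ :\ \tfrac12(1-2^{-\theta})\in E\right\}=1 .
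\]
By a power of 2, we mean a number $2^k$ with $k\in\Z$.
\begin{Stat}
Let $N\geq3$ and let $\rho$ be any distribution with $\rho_N>\tfrac12$.

\noindent
(i) For every $M\in\N$, there is an open set of $\epsilon$, of logarithmic density one, on which $G_{\rho,\epsilon}$ has at least $M$ pairwise disjoint AsIUP.

\noindent
(ii) Suppose that the distance from $\rho_{N-1}$ to some power of 2 is less than $\rho_1+\cdots+\rho_{N-2}$. Then there exists $\epsilon_\rho<\tfrac12$ such that $G_{\rho,\epsilon}$ has an AsIUP for every $\epsilon\in(\epsilon_\rho,\tfrac12)$.
\label{ALLN}
\end{Stat}
The proof is in Appendix \ref{A-ARITH}. The hypothesis of (ii) holds as soon as $\rho_{N-1}<3(\rho_1+\cdots+\rho_{N-2})$. In particular, it holds when $\rho_1=\cdots=\rho_{N-1}$, which is the family of weights considered in \cite{FV22}.

\subsection{AsIUP and ergodicity for three units}
{\bf Distributions without majority unit:} In \cite{FS22}, AsIUP are obtained when two weights coincide and, by continuation at fixed $\epsilon$, when they are close enough. The next statement needs no such assumption.
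\begin{Stat}
Let $N=3$ and $\rho_3\leq\tfrac12$. Then $G_{\rho,\epsilon}$ has an AsIUP whenever
\begin{equation}
(1-\epsilon)(1-2\epsilon+4\epsilon\rho_1)(1-2\epsilon\rho_2)\leq\epsilon(1-2\epsilon\rho_3).
\label{THRESH}
\end{equation}
This inequality holds for all these distributions when $\epsilon\in[\tfrac{5-\sqrt{17}}2,\tfrac12)$.
\label{NOMAJ}
\end{Stat}
The AsIUP is given explicitly in Appendix \ref{A-NOMAJ}. For equal weights, \eqref{THRESH} reduces to the known condition $\epsilon\geq\tfrac{4-\sqrt{10}}2$ of \cite{F14,SB16}.
\medskip

\noindent
{\bf Distributions with a majority unit:} Here the behaviour near $\epsilon=\tfrac12$ is decided by the intervals
\[
{\cal I}_\rho=[\rho_2-\rho_1,\ \rho_2+\rho_1]\quad\text{and}\quad {\cal I}^\ast_\rho=\left[\tfrac1{\rho_1}-\tfrac1{\rho_2},\ \tfrac1{\rho_1}+\tfrac1{\rho_2}\right].
\]
\begin{Stat}
Let $N=3$ and $\rho_3>\tfrac12$.

\noindent
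(i) If a power of 2 lies in the interior of ${\cal I}_\rho$ or of ${\cal I}_\rho^\ast$, then $G_{\rho,\epsilon}$ has an AsIUP for every $\epsilon$ close enough to $\tfrac12$.

\noindent
(ii) If neither interval contains a power of 2, then $G_{\rho,\epsilon}$ is ergodic for a sequence of values of $\epsilon$ that tends to $\tfrac12$.
\label{SHARP}
\end{Stat}
Part (i) is proved in Appendix \ref{A-ARITH} and part (ii) in Appendix \ref{A-ERGO}. The distributions covered by neither part lie on countably many curves. The hypothesis of (ii) is open. It holds for $\rho=(\tfrac1{11},\tfrac4{11},\tfrac6{11})$, since then ${\cal I}_\rho=[\tfrac3{11},\tfrac5{11}]$ and ${\cal I}^\ast_\rho=[\tfrac{33}4,\tfrac{55}4]$. Hence the set of density one in Statement \ref{ALLN} (i) cannot in general be replaced by an interval. Together, the three statements give the following conclusion.
\begin{Cor}
For every distribution of three units, $G_{\rho,\epsilon}$ has an AsIUP on a set of $\epsilon$ of logarithmic density one. For a non-empty open set of distributions, it alternates infinitely many times between ergodicity and broken symmetry as $\epsilon$ increases to $\tfrac12$.
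\end{Cor}

\section{Concluding remarks and open questions}\label{S-CONCL}
We have proved symmetry breaking in every dimension for all distributions with a majority unit, and in dimension two for all distributions. For rational weights, $F_{\rho,\epsilon}$ describes clustered configurations in a larger system with equal weights \cite{FS22}, so the results apply to these invariant subspaces. For example, ergodicity is recovered infinitely often for clusters of sizes 1, 4 and 6 among eleven identical units.

The method does not cover distributions without majority unit when $N\geq 4$. In particular, it does not address the conjecture of \cite{SB16,F20} on the full phase space of $N$ identical units. Statement \ref{SHARP} shows that this conjecture cannot be extended as it stands to arbitrary weights. It remains possible that, for every $N\geq3$ and every distribution, an AsIUP exists on a set of $\epsilon$ of logarithmic density one.

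The thresholds $\epsilon_\rho$ come from a compactness argument and are not explicit. We have not treated the boundary curves in Statement \ref{SHARP}. Nor do we know whether ergodicity can be recovered when $N\geq4$.

\appendix

\section{Analysis of the two-cluster dynamics}\label{A-TRAP}
This appendix proves Proposition \ref{TRAP}. We use a fluid limit, a technique from the stability theory of queueing networks \cite{D95}. Let $z^0=\tau\one_{S'}$ and $z^1=-\tau\one_S$ be the two {\bf nodes}, and consider points $z^0+\sqrt\delta\,w$ or $z^1+\sqrt\delta\,w$ with $w$ bounded. An {\bf excursion} is the piece of orbit that runs until the next visit near a node. It is a {\bf loop} if it ends at the node where it started.
\medskip

\noindent
{\bf Description of the excursions:} In a mixed step, we say that the units with negative coordinates {\bf fire}. Up to $o(1)$, the step raises these coordinates by $m$, and then lowers all coordinates by the weight that fires.

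Start near $z^0$, with pattern $J\subset S$. If $J=\emptyset$, a pure step leads to $z^1$. Otherwise $J$ fires, and the rest of $S$ fires at the next step. A unit of $S'$ that has not yet fired is located at $t$ minus the weight fired so far. A unit that has fired remains positive until all have fired. Hence there are two possibilities.
\begin{itemize}
\item Every unit fires exactly once, in consecutive steps, and the orbit is back at $z^0$.
\item After $S$ has fired, all coordinates are positive, which requires $p\leq t$. The values on $(S,S')$ are then $(q,t-p)$. A pure step gives $(q-t,-p)$. Since $t<q$, only $S'$ fires, and the orbit reaches $z^1$.
\end{itemize}
The excursions from $z^1$ are the mirror images of these, obtained by changing all signs and exchanging the clusters. Since $t<q$, they are all loops, except for the pure step to $z^0$.

A cluster can be {\bf split} only at a step where it is located at $0$ in the limit. At such a step, its coordinates are $\sqrt\delta\,(w_i+o(1))$. This is where the extra hypothesis for $t=\rho(J)$ is used.
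\medskip

\noindent
{\bf Drifts:} If $J_1,\dots,J_n$ partition $I$, then $\sum_ib_{J_i}=-(n-2)\tfrac\eta2\one$. Therefore an excursion from $z^0$ changes $w$ by $\sqrt\delta\,(D+o(1))$, where the {\bf drift} $D$ is obtained as follows. Add the limit positions from which the steps are taken, with a factor $\kappa$ for pure steps, and subtract $\gamma\one$ for each mixed step beyond the second. From either node, for $i,j$ in the same cluster,
\begin{equation}
D_i-D_j=\begin{cases}m&\text{if $i$ and $j$ are split, $i$ being the lower one,}\\0&\text{if they are not split.}\end{cases}
\label{SPLIT}
\end{equation}

Passages from $z^0$ to $z^1$ alternate with passages from $z^1$ to $z^0$. So we may subtract $\tfrac{\kappa t}2\one$ from the drifts of the former and add it to those of the latter, with a bounded effect on the sums of drifts. We do so from now on.

Let $X$ and $Y$ be the $\rho$-weighted means of $w$ over $S$ and $S'$, and let $D_X,D_Y$ be those of $D$. The excursions from $z^0$ that do not split $S'$ are of four types.
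\[
\begin{array}{c|l|l}
\text{type}&\text{description}&(D_X,D_Y)\\ \hline
0&J=\emptyset&\tfrac{\kappa t}2(-1,1)\\[2pt]
1&J\ \text{fires, then}\ I\setminus J\quad(\rho(J)\geq t)&\left(\tfrac{q}p\rho(J),\ 2t-\rho(J)\right)\\[2pt]
2&J=S,\ \text{ends at}\ z^1\quad (p\leq t)&(1+\kappa)(q-t,t-p)+\tfrac{\kappa t}2(1,-1)\\[2pt]
3&J\ \text{fires, then}\ S\setminus J\neq\emptyset\quad(\rho(J)\leq t)&(D^S_X,D^S_Y)+\left(\tfrac{q}p\rho(J)-\gamma,\ t-\rho(J)-\gamma\right)
\end{array}
\]
An excursion of type 3 ends like one of type 1 or 2 with $J=S$, whose drift is denoted by $D^S$. For the excursions from $z^1$ that do not split $S$, the set $J\subset S'$ consists of the positive coordinates. One then exchanges $p$ and $q$, and replaces $(D_X,D_Y)$ by $(-D_Y,-D_X)$.
\begin{Claim}
For types 1, 2 and 3, the sum $D_X+D_Y$ is positive from $z^0$ and negative from $z^1$.
\label{SUM}
\end{Claim}
\noindent
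{\sl Proof.} From $z^0$, this follows from $q\geq p$ and $2\gamma\leq t$, and from $q>t\geq p$ in type 2. From $z^1$, let $d=q-p$. In type 1, we have $-(D_X+D_Y)=2t-\rho(J)d/q\geq 2t-d>0$. In type 3, \eqref{OPT} gives $d\leq\rho(J)\leq t$, so that
\[
-(D_X+D_Y)=(2t-d)+(t-2\gamma)-\rho(J)d/q\geq t-td/q>0.\eqno\Box
\]

\noindent
{\bf Fluid limits:} Give each excursion the duration $\sqrt\delta$. Take one orbit for each map of the sequence, starting with $\|w\|_\infty\leq1$. By the Arzel\`a--Ascoli theorem, along a subsequence, $w$ and the times spent in each of the finitely many kinds of excursions converge locally uniformly to Lipschitz functions. We call the derivatives of these times {\bf frequencies}. At almost every time, the limit has the following properties.
\begin{itemize}
\item The frequencies sum to 1, and $\dot w$ is the corresponding average of the drifts.
\item The passages between the nodes have the same frequency in both directions.
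\item The excursions of positive frequency respect the strict signs of the $w_i$, and the strict inequalities between them inside a cluster.
\end{itemize}
Recall also that the derivative of a Lipschitz function vanishes almost everywhere on its zero set.

At a given time, call an excursion {\bf bad} if it splits a cluster on which $w$ is not constant, and {\bf good} otherwise. Let $\beta$ be the total frequency of the bad excursions. In a good excursion, a cluster with non-zero mean is not split, and behaves according to the sign of its mean. Let $\omega$ be the sum of $|w_i-w_j|$ over the pairs that lie in a same cluster. By \eqref{SPLIT}, we have $\dot\omega\leq-m\beta$.
\begin{Claim}
There are constants $c,C>0$ such that $\frac{\mathrm d}{\mathrm d\theta}(|X|+|Y|)\leq-c+C\beta$ at almost every time $\theta$ at which $w\neq0$.
\label{LYAP}
\end{Claim}
\noindent
{\sl Proof.} The drifts are bounded, so we may assume that $\beta$ is smaller than any given constant. The assertions below hold up to $O(\beta)$.

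\smallskip\noindent
{\sl Case $X>0>Y$.} All good excursions have type 0, so $\dot X-\dot Y=-\kappa t$.

\smallskip\noindent
{\sl Case $X\leq0$, $Y<0$.} The good excursions from $z^1$ have type 0, and those from $z^0$ have types 0 to 3. The frequency of type 0 is bounded away from 1. If $X<0$, this is because it occurs only from $z^1$. If $X=0$, it is because $\dot X=0$. Claim \ref{SUM} then gives $\dot X+\dot Y\geq c$. The case $X>0$, $Y\geq0$ is the mirror image of this one.

\smallskip\noindent
{\sl Case $X=Y=0$.} Here $w$ takes both signs on some cluster, say $S$ (the other case is the mirror image). All excursions from $z^0$ are then bad. What remains are loops at $z^1$ that do not split $S$. By Claim \ref{SUM}, this contradicts $\dot X+\dot Y=0$. So this case does not occur for small $\beta$.

\smallskip
In the remaining cases $X\leq0\leq Y$, and we must show that $\dot X-\dot Y\geq c$. The difference $D_X-D_Y$ equals $m-2t>0$ for the loops without any splitting, $(1+\kappa)(m-2t)+\kappa t$ for type 2, and $-\kappa t$ for type 0.

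\smallskip\noindent
{\sl Case $X<0<Y$.} The good excursions involve no splitting and are not of type 0, so the bound holds.

\smallskip\noindent
{\sl Case $X=0<Y$.} On a time interval where $Y>0$, the orbit cannot leave $z^1$. Hence, at almost every time, all excursions are loops at one and the same node. The good loops at $z^0$ have $D_X>0$, since $\gamma<q$, which contradicts $\dot X=0$. The good loops at $z^1$ have $J=S'$ and involve no splitting, so the bound holds.

\smallskip\noindent
{\sl Case $X<0=Y$.} If $t<p$, the orbit cannot leave $z^0$ and the mirror image of the previous argument applies. Suppose that $t\geq p$. Type 0 occurs only from $z^1$, so it has the same frequency as type 2, and together they contribute $(1+\kappa)(m-2t)>0$. It remains to consider the excursions that split $S'$. By admissibility and \eqref{OPT}, these exist only if $p=t$ and $S'$ consists of two units of weight $t$. With the value on $S$ written first, they are the two loops
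\[
(0;t,t)\to(2t;0,0)\to(t;2t,-t)\quad\text{and}\quad(-t;0,0)\to(0;-2t,t)\to(t;-t,-t).
\]
Both have $D_X-D_Y=\tfrac32t>0$. \hfill $\Box$
\medskip

\noindent
{\bf Proof of Proposition \ref{TRAP}:} By Claim \ref{LYAP}, the norm $|X|+|Y|+\tfrac{C}m\omega$ of $w$ decreases at rate at least $c$ whenever it is non-zero. So there is a time $\theta_0$ at which all fluid limits vanish. Consequently, far enough in the sequence, every orbit that starts in the union $U_0$ of the two cubes $\{\|w\|_\infty<1\}$ is back in $U_0$ after $\lceil\theta_0/\sqrt\delta\,\rceil$ excursions. The forward orbit $U$ of $U_0$ is thus a finite union of polytopes, and it is an IUP.

The set $U$ lies within $o(1)$ of the finite set $Z$ of limit positions of the excursions. Every $z\in Z$ satisfies $z_j-z_i\equiv t\ \text{mod}\ m$ for $i\in S$ and $j\in S'$. Since $0<2t<m$, we have $Z\cap\Sigma Z=\emptyset$, and in particular $0\notin Z$. \hfill $\Box$

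\section{Choice of the renormalization levels}\label{A-ARITH}
{\bf Consecutive levels:} Fix $k\geq0$, take $l=k+1$ and let $\epsilon\to\tfrac12$. Then $\delta\sim2^{k+1}\eta$ and
\[
\tau=\frac{\eta}{2(a_k-1)}=t+O(\delta)\quad\text{with}\quad t=2^{-k-1},\qquad \kappa=\tfrac12,\qquad\gamma=\tfrac{t}2 .
\]
By Proposition \ref{TRAP} and Corollary \ref{LIFT}, if $2^{-k-1}$ is admissible, then $G$ has an AsIUP for all $\epsilon$ close to $\tfrac12$.
\medskip

\noindent
{\bf Proof of Statement \ref{ALLN} (ii):} Admissible numbers are smaller than $\tfrac14$, so it suffices to find an admissible power of 2. If $S'$ is a singleton, then $q=\rho_{N-1}$ and $p=\rho_1+\cdots+\rho_{N-2}$, and this is the hypothesis. Otherwise, let $d=q-p$. If $d=0$, every small $t>0$ is admissible. If $d>0$, then \eqref{OPT} gives $q\geq2d$, that is $d\leq p$, with equality only if $p=q/2$. So all numbers in $(\tfrac{d}2,d]$ are admissible, and one of them is a power of 2. \hfill $\Box$
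\medskip

\noindent
{\bf Duality for three units:} When $N=3$, write $z=(x,y)$. The renormalized maps are odd maps of the plane of the form
\begin{equation}
\sP z=Az-t\one\quad\text{for}\ x,y>0,\qquad \sM z=Bz-f\quad\text{for}\ x>0>y,\qquad f=(q,-p).
\label{PLANE}
\end{equation}
In \eqref{DEFT}, the parameters $(t,p,q)$ are $(\tau,p_0,q_0)$, where $p_0=(1-\eta)\rho_1+\tfrac\eta2$ and $q_0=(1-\eta)\rho_2+\tfrac\eta2$. The change of variables $(x,y)\mapsto(y/p,-x/q)$ exchanges the pure and mixed quadrants. It preserves the form \eqref{PLANE}, with
\begin{equation}
(A,B,t,p,q)\mapsto(B,A,1,t/q,t/p).
\label{DUAL}
\end{equation}

\noindent
{\bf Proof of Statement \ref{SHARP} (i):} The case of ${\cal I}_\rho$ is Statement \ref{ALLN} (ii). Suppose that a power of 2 lies in the interior of ${\cal I}^\ast_\rho$. The right end of this interval exceeds 8, so we may take this power to be $2^{k+2}$ with $k\geq0$. Let $t=2^{-k-1}$. The dual of the map with levels $(k,k+1)$ has the form \eqref{DEFT}, with $\eta=0$, $\tau=1$, $\kappa=2$, and weights $t/\rho_2+O(\delta)$ and $t/\rho_1+O(\delta)$. For these weights, the number 1 is admissible. We conclude by Proposition \ref{TRAP} and Corollary \ref{LIFT}. \hfill $\Box$
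\medskip

\noindent
{\bf Proof of Statement \ref{ALLN} (i):} The admissible numbers contain a non-empty open interval. Choose an open interval ${\cal J}$ such that $\log_2(2t)\in{\cal J}$ implies that $t$ is admissible and differs from all the $\rho(J)$. Write $\ln a=2^{-K-\varphi}$, with $K\in\N$ and $\varphi\in[0,1)$.

Fix $\varphi$. Call a prime $j$ {\sl useful} if $(j-1)\varphi+h\in{\cal J}$ for some $h\in\Z$. For such $j$ and $h$, the equation
\[
(j-1)K-jk-\tfrac{j(j-1)}2=h
\]
has an integer solution $k$ exactly when $K$ lies in one residue class modulo $j$. Take $l=k+j$ and let $K\to\infty$ in this class. Since $l=(1-\tfrac1j)K+O(1)$, we have $\delta\to0$, $\kappa=2^{-j}$, $\gamma=0$ and
\[
2\tau=\eta\prod_{i=k}^{l-1}(a_i-1)^{-1}\to2^{(j-1)\varphi+h}.
\]
Proposition \ref{TRAP} and Corollary \ref{LIFT} provide an AsIUP of $G$ for all large $K$ in the class. Distinct primes give distinct levels $l$ for large $K$, and the ratio of the corresponding scales $\pi_l$ tends to $0$. By Corollary \ref{LIFT}, the AsIUP are then disjoint.

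Let $E$ be the interior of the set of $\epsilon$ for which there are $M$ disjoint AsIUP. The limits above are not affected by sufficiently small changes of the parameters $\epsilon$. Hence, given finitely many useful primes, we have $\epsilon\in E$ for every large $K$ that lies in at least $M$ of their classes.

By a theorem of Weyl, if the $n_i$ are distinct integers, then $(n_i\varphi)$ is equidistributed modulo 1 for almost every $\varphi$ \cite[Ch.~1, Thm.~4.1]{KN74}. So, for almost every $\varphi$, the useful primes have positive density among all primes, and the sum of their inverses diverges. By the Chinese remainder theorem, their classes are independent events of densities $1/j$. Therefore the set of $K$ for which $\epsilon\in E$ has density one. Integrating over $\varphi$, we find that $E$ has density one in the variable $-\log_2\ln a$. The derivative of this variable with respect to $-\log_2(1-2\epsilon)$ tends to 1, so $E$ has logarithmic density one. \hfill $\Box$

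\section{Analysis of three units without majority}\label{A-NOMAJ}
This appendix proves Statement \ref{NOMAJ}. Let $o=\pm1$ be the cyclic orientation of the three units, and let $d_k$ be the length of the arc that joins the two units other than $k$ and avoids $k$. Then $d_1+d_2+d_3=1$. The symmetry $\Sigma$ preserves the $d_k$ and reverses $o$. Put $c_k=1-2\epsilon\rho_k$. Rule \eqref{RULE} gives two kinds of steps.
\begin{itemize}
\item If all $d_k<\tfrac12$, then $d_k'=c_k-ad_k>\epsilon(1-2\rho_k)\geq0$ for all $k$, and $o'=-o$.
\item If $d_k>\tfrac12$, then $d_k'=ad_k-\eta>\epsilon$, $d_i'=ad_i$ for $i\neq k$, and $o'=o$.
\end{itemize}
Hence the set $H=\{d_k>\epsilon(1-2\rho_k)\ \text{for all}\ k\}$ is invariant. We claim that
\[
U=H\cap\{oL>0\},\quad\text{where}\quad L=\frac{d_3}{c_3}-\frac{d_2}{c_2},
\]
is an AsIUP. For equal weights, the set $H$ and the comparison of arcs appear in \cite{SB16}.

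The set $U$ is clearly non-empty and asymmetric. If all $d_k<\tfrac12$, then $L'=-aL$. If $d_1>\tfrac12$, then $L'=aL$. Now let $d_2>\tfrac12$ at a point of $H$. Then $d_3<\tfrac12-\epsilon(1-2\rho_1)$, and \eqref{THRESH} yields
\[
aL<aL+\frac{\eta}{c_2}=L'<\frac{(1-\epsilon)(1-2\epsilon+4\epsilon\rho_1)}{c_3}-\frac{\epsilon}{c_2}\leq0 .
\]
If $d_3>\tfrac12$, we get $aL>L'>0$ in the same way, since $c_3\leq c_2$. In all cases, the sign of $oL$ is preserved.

For fixed $\rho_3$, the left side of \eqref{THRESH} is largest when $\rho_1=\rho_2=\varrho$. The inequality then reads $(1-\epsilon)(1-2\epsilon\varrho)\leq\epsilon$. Since $\varrho\geq\tfrac14$, it follows from $\epsilon^2-5\epsilon+2\leq0$. \hfill $\Box$

\section{Analysis of the recovery of ergodicity}\label{A-ERGO}
This appendix proves Statement \ref{SHARP} (ii). Its hypothesis implies that $\rho_2>3\rho_1$, and that neither $\rho_1$ nor $\rho_2$ is a power of 2. We show first that almost every orbit descends through the renormalization levels, and then that the last level carries a single acim.

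\subsection{Passing from one level to the next}
We consider maps $T$ of the form \eqref{PLANE} with $q>3p$ and $A,B\in(1,2]$. The branches opposite to $\sP$ and $\sM$ are denoted by $\bar\sP$ and $\bar\sM$. Let $s=x-y$, and let $\Lambda=t/(A-1)$, so that $\sP$ is a homothety with centre $\Lambda\one$. We call $T$ {\bf confining} if $q<\Lambda$ and $t<p/(B-1)$. This notion is invariant under the duality \eqref{DUAL}. Let
\[
{\cal N}=\left\{|x|<\min(\Lambda,\tfrac{q}{B-1}),\ |y|<\min(\Lambda,\tfrac{p}{B-1})\right\},\quad{\cal R}=\left\{|x|<\max(t,q),\ |y|<\max(t,p)\right\}.
\]
In ${\cal N}$, each step moves each coordinate in the direction of $0$. If $T$ is confining, it follows that ${\cal R}\subset{\cal N}$, that both boxes are invariant, and that every orbit in ${\cal N}$ enters ${\cal R}$.

We shall repeatedly use the following {\bf hull principle}. Suppose that an orbit is generated by finitely many homotheties with ratios larger than 1. An affine function that is non-positive at their centres grows exponentially along the orbit as soon as it is positive. Hence a bounded orbit lies in the convex hull of the centres. If there are only two centres, such orbits form a null set.
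\begin{Lem}
Let $T$ be confining, with $B\leq\sqrt2$. Put $p'=\tfrac{p}{1+B}$ and $q'=\tfrac{q}{1+B}$. If $t<p'$, then almost every orbit in ${\cal R}$ enters $\{|x|<q',\ |y|<p'\}$.
\label{DESC1}
\end{Lem}
\noindent
{\sl Proof.} Call $x$ small if $|x|<q'$ and $y$ small if $|y|<p'$, and call them large otherwise. Since $B^2\leq2$, a mixed step makes each small coordinate large and each large coordinate small. A pure step keeps small coordinates small, and it keeps the sign of a coordinate that stays large. Off the diagonal $\{s=0\}$, infinitely many mixed steps occur, because pure steps multiply $s$ by $A$.

Consider an orbit on which the two coordinates are never both small. From the first mixed step on, exactly one coordinate is large, and it changes at each mixed step. Up to symmetry, the orbit is then eventually generated by blocks $\sP^{j'}\bar\sM\,\sP^{j}\sM$, applied at points with $x>q'$ and $y<0$. Such a block is a product of the homotheties $\sP$, $\bar\sM\sM$ and $\sM^{-1}\sP\sM$, whose centres are
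\[
\Lambda\one,\qquad(q',-p')\qquad\text{and}\qquad(\Lambda\one+f)/B .
\]
Since $\Lambda>q>3p$, the points of their convex hull with $y<0$ satisfy
\[
x\leq q'+p'\,\frac{\Lambda+q'}{\Lambda-p'}\leq q'+\tfrac95p'<q'\left(1+\tfrac1B\right)=\frac{q}B .
\]
But $j\geq1$ requires $x>q/B$. So $j=0$ in every block, and only two centres are used. \hfill $\Box$

\begin{Lem}
Consider a sequence of maps with $A,B\to1$, $p\to\rho_1$ and $q\to\rho_2$, and with $t$ tending to a power of 2 in $[\rho_1/2,2\rho_2]$. Given a neighbourhood of the origin, far enough in the sequence, almost every orbit in ${\cal R}$ enters it.
\label{DESC2}
\end{Lem}
\noindent
{\sl Proof.} We denote the limits by $t,p,q$ again, and ``near'' means within $o(1)$. We have
\begin{equation}
\tfrac{p}2<t<2q,\qquad t\neq p,q,\qquad 2t\notin[q-p,q+p],\qquad\tfrac2t\notin\left[\tfrac1p-\tfrac1q,\tfrac1p+\tfrac1q\right].
\label{NONRES}
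\end{equation}
These conditions are invariant under duality, so we may assume that $t<q$. In the limit, the following rectangles consist of periodic points (the third one exists only if $t>p$). Along the sequence, cycle $i$ acts as a homothety of ratio $1+o(1)$, whose centre $c_i$ is near the centre of $R_i$.
\[
\begin{array}{lll}
R_1=(0,t)^2,&\text{cycle 1: }\bar\sP\sP,&c_1\to\tfrac12(t,t),\\[2pt]
R_2=(0,q)\times(-p,0),&\text{cycle 2: }\bar\sM\sM,&c_2\to\tfrac12(q,-p),\\[2pt]
R_3=(t,q)\times(0,t-p),&\text{cycle 3: }\bar\sM\bar\sP\sM\sP,&c_3\to\tfrac12(q+t,t-p).
\end{array}
\]
In the limit, the line $c_1c_2$ and the line $c_2+\R\one$ cut the horizontal axis at
\[
x_-=\frac{t(p+q)}{2(t+p)}\quad\text{and}\quad x_+=\frac{p+q}2>x_- .
\]
By \eqref{NONRES}, either $2t<q-p$, which means $t<x_-$, or $t>x_+$. Let $L$ be the affine function that vanishes at $c_1$ and $c_2$ and equals 1 at the origin. In the limit, it is negative on the half-line $c_2+(0,\infty)\one$.

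\smallskip\noindent
{\sl Case $p<t<q$.} An orbit that keeps away from the axes enters some $\pm R_i$ within two steps, and then repeats the corresponding cycle. So almost every orbit comes near an axis. By symmetry and duality, suppose that it is near the horizontal {\sl arm} $[0,q]\times\{0\}$.

Away from the ends of the arm, the orbit performs cycle 2 if $y<0$. If $y>0$, it performs cycle 1 when $Ax<t$ and cycle 3 when $Ax>t$. Each cycle moves the point by $o(1)$ and pushes $y$ in the direction of $0$. So the orbit stays near the arm until it comes near an end. If this never happens, the hull principle confines $x$ near $[x_-,x_+]$. This interval does not contain $t$, so only two centres are used. Thus almost every orbit comes near the origin or near $(q,0)$.

From near $(q,0)$, one or three steps lead near the point $(0,p)$ of the vertical arm $\{0\}\times[0,t]$. By duality, almost every orbit near the vertical arm comes near the origin or near $(0,t)$, and from there it goes near $\pm(t,0)$.

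If $2t<q-p$, then $L(t,0)>0$, so $L$ increases along an orbit that starts near $(t,0)$, and this orbit cannot reach $(q,0)$. Dually, if $\tfrac2t<\tfrac1p-\tfrac1q$, an orbit that starts near $(0,p)$ cannot reach $(0,t)$. One of these two inequalities holds, for otherwise \eqref{NONRES} would give $(p+q)(\tfrac1p+\tfrac1q)<4$. So almost every orbit comes near the origin.

\smallskip\noindent
{\sl Case $p/2<t<p$.} We first show that almost every orbit comes near $\pm R_1$. Suppose that an orbit stays at a fixed positive distance from these squares. Identify $z$ with $-z$, so that $s>0$. A mixed step then becomes $z\mapsto f-Bz$, a homothety of ratio $-B$ and centre $c_2$. (The exception $Bs>p+q$ would lead near the origin.) Both this map and $\sP$ expand the distance to the line through $c_2$ and $\Lambda\one$. So, outside a null set, $\bar\sP$ is used infinitely often. At these times $s<p$, whereas $s(c_2)\to\tfrac{p+q}2>2p$.

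A mixed step can leave $R_2$ only by $o(1)$, across an axis. A single pure step then brings the point back into $R_2$, at a distance from $\partial R_2$ that is bounded below. Between two pure steps, $z-c_2$ is therefore multiplied by a factor of modulus at least $1+c$, with $c>0$ fixed. A pure step changes $s$ by $o(1)$ only. Hence $|s-s(c_2)|$ is unbounded, which is absurd.

Cycle 1 carries almost every point of $R_1$ near $\partial R_1$. Up to symmetry and to one pure step, almost every orbit thus comes near $\{0\}\times[0,t]$ or $[0,t]\times\{0\}$. Near the first segment, the orbit slides as in the previous case, using only the centres $c_1$ and $-c_2$. So it almost surely comes near the origin or near $(0,t)$. In the latter event, the next pure step leads near $-(t,0)$.

Near the second segment, the orbit performs cycle 2 if $y<0$, which decreases $x$. If $y>0$, it performs $\bar\sP(\bar\sM\sM)^j\sP$, where $j\geq0$ is the number of cycles needed to make the abscissa negative. After that, $x<t$. Hence $x\leq t+o(1)$ at all returns, and each return moves the point by $o(1)$. The second kind of return is a product of homotheties with centres $c_1$ and $\sP^{-1}c_2$. The latter is near $c_2+t\one$, so both have positive ordinates, and $y$ remains near $0$. Since $2t<2p<q-p$, the function $L$ is positive on the segment and non-positive at the three centres. By the hull principle, the orbit must leave the segment, and it does so near the origin. \hfill $\Box$

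\subsection{Choice of the coupling strengths}
For $B$ close to $\sqrt{\mathrm e}=1.6487\ldots$, define $\lambda_1=1$ and $\lambda_{n+1}=B\lambda_n-\sgn\lambda_n$, so that $|\lambda_n|\leq1$.
\begin{Lem}
For every large $K$, there is $B\in[\sqrt{\mathrm e},\sqrt{\mathrm e}+\tfrac1K]$ such that $|\lambda_n|\geq K^{-2}$ for all $n$.
\label{PARAM}
\end{Lem}
\noindent
{\sl Proof.} The derivatives with respect to $B$ satisfy $\lambda_3'=2B-1>1/(B-1)$ and $|\lambda'_{n+1}|\geq B|\lambda'_n|-1$. So there is $n_0$ such that $|\lambda'_{n+1}|\geq1.6\,|\lambda'_n|\geq1.6$ for $n\geq n_0$. Since $\sqrt{\mathrm e}$ is transcendental, the first $n_0$ conditions hold on the whole interval when $K$ is large.

We then construct nested closed intervals on which $\lambda_n$ is continuous and monotone. At stage $n$, shrink the interval if necessary, so that its image has length at most $\tfrac1{10}$. If the image meets $(-K^{-2},K^{-2})$, remove this part and keep the longer remaining piece. This retains at least $45\%$ of any length larger than $20K^{-2}$, and no removal is needed at the next stage. Since $0.45\times1.6^2>1$, the lengths of the images stay above $1/(3K)$. So the construction never stops. \hfill $\Box$
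\medskip

Let the integer $r$ tend to infinity, and let $K=\tfrac12r(r+5)-\lfloor\log_2r\rfloor$. Choose $\epsilon$ so that $a_K$ is given by Lemma \ref{PARAM}. We shall prove that $G$ is ergodic for large $r$.

Let $T_{k,l}$ be the map \eqref{PLANE} with parameters $A=a_k$, $B=a_l$, $t_k=\tfrac\eta2\pi_k$, $p_l=\pi_lp_0$ and $q_l=\pi_lq_0$. When it is confining, it acts on its box ${\cal R}$ as an iterate of $G$, by \eqref{BJ} and Lemma \ref{RENORM}.
\begin{Claim}
For large $r$, the map $T_{K-r,K}$ is confining, and almost every orbit of $G$ enters its box ${\cal R}$. Its parameters satisfy $t/q\asymp r2^{-r}$ and $\Lambda/q\asymp r$.
\label{LAST}
\end{Claim}
\noindent
{\sl Proof.} For $i\leq K$, we have $a_i-1=2^{i-K-1}\exp O(\tfrac1K+2^{i-K})$. Hence, for $k\leq l\leq K$,
\begin{equation}
\frac{t_k}{q_l}=\frac{2^{n}}{\rho_2}\exp O\left(\tfrac{l-k+1}K+2^{l-K}\right),\quad\text{where}\quad n=\sum_{i=k}^{l-1}(K+1-i)-K-2 .
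\label{RATIO}
\end{equation}
This gives $t_{K-r}/q_K\asymp r2^{-r}$ and $t_{K-r-1}/q_K\asymp r$, whence the last assertion.

By \eqref{RULE}, on the whole torus, $G$ maps $x$ to $ax-b\sgn x$ with $b\in\{\tfrac\eta2,q_0\}$. The same holds for $y$, with $p_0$ in place of $q_0$. So every orbit enters the box ${\cal R}$ of the confining map $T_{0,0}$.

Suppose that almost every orbit enters the box of a confining map $T_{k,l}$ with $k\leq K-r$ and $l<K$. If $t_k<p_l/(1+a_l)$, then Lemma \ref{DESC1} brings it into the box ${\cal N}$ of $T_{k,l+1}$, which is confining. This is always the case when $k=K-r$. If $q_l<t_k/(1+a_k)$, the dual of that lemma does the same for $T_{k+1,l}$.

Otherwise, we have $p_l/(1+a_l)\leq t_k\leq(1+a_k)q_l$ and $k<K-r$. Then $l>k$, because $t_k/q_l=O(\eta)$ for $l\leq k$. Since $q_l\asymp t_k\geq t_{K-r-1}\asymp rq_K$, we have $K-l\to\infty$. Moreover $n=O(1)$ in \eqref{RATIO}, so $l-k=O(\sqrt K)$. Thus $\rho_2t_k/q_l$ is within $o(1)$ of a power of 2. After rescaling by $\pi_l$, Lemma \ref{DESC2} applies, uniformly over such pairs $(k,l)$. It brings almost every orbit into the box ${\cal N}$ of $T_{k+1,l+1}$, which is confining.

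The process ends with $l=K$. Since the last map is confining, we must then have $k=K-r$. \hfill $\Box$

\subsection{The last level}
Let $k=K-r$ and $T=T_{k,K}$. We rescale all lengths, including the $t_j$, so that $p+q=1$. Then $B\to\sqrt{\mathrm e}$, $t\asymp r2^{-r}$ and $\Lambda\asymp r$. We write $u\succeq v$, or $v\preceq u$, if $u\geq r^{-C}v$ for some constant $C$. Notice that $t$ is smaller than any fixed negative power of $r$, and that $K\asymp r^2$.
\begin{Pro}
For large $r$, every non-empty open set $\Omega\subset{\cal R}$ that is forward invariant under $T$ meets the diagonal.
\label{DIAG}
\end{Pro}
\noindent
{\bf Proof of Statement \ref{SHARP} (ii), given the proposition:} Consider an ergodic acim of $G$. Let $\Omega$ be the set of points of ${\cal R}$ that have a neighbourhood contained in its basin, modulo a null set. This set is open and forward invariant. It is non-empty by Theorem \ref{TSUJII} and Claim \ref{LAST}, so it contains a segment of the diagonal. The images of this segment grow until one of them contains the origin. Hence $0\in\Omega$. Distinct ergodic acims have disjoint basins, so there is only one. \hfill $\Box$
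\medskip

To prove the proposition, suppose that $\Omega$ does not meet the diagonal. Replacing $\Omega$ by $\Omega\cup\Sigma\Omega$, we may assume that it is symmetric, and take $s>0$ whenever convenient. A {\bf round} is a maximal, possibly empty, run of pure steps followed by one mixed step.
\medskip

\noindent
{\bf A continuous approximation of the rounds:} For $z\in\overline{\cal R}$ with $s\geq2t$, we define a projection $\Psi z$ onto the quadrant $\{x\geq\tfrac{t}2,\ y\leq-\tfrac{t}2\}$. It fixes the points of this quadrant. If $y>-\tfrac{t}2$, it is the central projection from $\Lambda\one$ onto the line $y=-\tfrac{t}2$. If $x<\tfrac{t}2$, it is the central projection from $-\Lambda\one$ onto the line $x=\tfrac{t}2$. Put $\Phi=\sM\circ\Psi$, and extend it to $s\leq-2t$ as an odd map. It takes its values in $\overline{\cal R}$.

Call a curve {\bf monotone} if $x$ and $-y$ are both non-decreasing along it, for one of its orientations. We measure distances in the $\ell^1$ norm, so its length is the variation of $s$. Since $\Lambda\to\infty$, the derivative of each of the two projections is within $o(1)$ of that of the projection parallel to $\one$. This gives the following properties on each half $\{\pm s\geq2t\}$.
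\begin{itemize}
\item $\Phi$ is 2-Lipschitz. It maps monotone curves to monotone curves, and multiplies their lengths by at least $1.6$.
\item The image of $z$ after one round is within $2t$ of $\Phi z$. Indeed, the pure steps move $z$ along the same ray as $\Psi$ does, and they stop within $t$ of the axis.
\end{itemize}
Let $\Pi=\{|x-y|<\tfrac{t}{20},\ |x+y|<\tfrac32t\}$.
\begin{Claim}
If $z+\Pi\subset\Omega$ and $|s(z)|\geq2t$, then $\Phi z+\Pi\subset\Omega$. As a consequence, no monotone curve $\Gamma$ of length at least $6t$ satisfies $\Gamma+\Pi\subset\Omega$.
\label{TUBE}
\end{Claim}
\noindent
{\sl Proof.} The set $\Psi z+\Pi/B$ lies in the quadrant $x>0>y$, because $\Pi/B\subset(-\tfrac{t}2,\tfrac{t}2)^2$. So it suffices to show that it is contained in $\Omega$. This is clear if $\Psi z=z$. Suppose that $y(z)>-\tfrac{t}2$, the other case being similar, and let $w\in\Psi z+\Pi/B$.

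The points $w_j=\sP^{-j}w$ lie in the positive quadrant for $j\geq1$, and their ordinates increase towards $\Lambda$ by steps smaller than $t$. Choose $j\geq0$ with $|y(w_j)-y(z)|\leq\tfrac{t}2$. Along a ray issued from $\Lambda\one$, the function $s$ is proportional to $\Lambda-y$. Therefore
\[
|s(w_j)-s(z)|\leq|s(w)-s(\Psi z)|+O(t/\Lambda)<\tfrac{t}{20}.
\]
So $w_j\in z+\Pi$, and $w=T^jw_j\in\Omega$.

A curve as in the statement, of length $\ell$, does not meet the diagonal. Remove its part with $|s|<2t$ and apply $\Phi$. This gives another such curve, of length at least $1.6(\ell-2t)$. The lengths then tend to infinity, which is impossible in ${\cal R}$. \hfill $\Box$
\medskip

\noindent
{\bf Growth of rectangles:} All rectangles below have sides parallel to the axes.
\begin{Claim}
There is a constant $C$ with the following property. Let $Q_0\subset\Omega$ be a square of side $\ell\leq t$. As long as $Q_n$ avoids $\{|s|<2t\}$, one can choose a rectangle $Q_{n+1}$ in its image after one round, with sides in $[\ell/C,4t]$. If this lasts for $C\ln(2t/\ell)$ rounds, then one of these rectangles has both sides at least $1.6t$.
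\label{GROW}
\end{Claim}
\noindent
{\sl Proof.} Take $s>0$ on $Q_n$. Call the round {\sl horizontal} if $Q_n$ meets the positive quadrant, and {\sl vertical} if it meets the negative one. It cannot meet both. In a horizontal round, $Q_n$ is cut by horizontal lines only. Either there are at most two pieces, or one piece ends the run of pure steps with height $t$. We keep the highest piece. In a vertical round, we likewise keep the widest piece. In all rounds, we shorten the sides to at most $2t$ before the mixed step. The heights at these moments satisfy
\[
H_{n+1}\geq\min(t,BH_n/2)\ \text{in a horizontal round,}\qquad H_{n+1}\geq\min(2t,BH_n)\ \text{otherwise.}
\]
The widths satisfy the same inequalities, with vertical rounds.

We now count the rounds of each kind, locating the rectangles up to $o(1)$. After a vertical round we have $|x|=q>|y|$, so the next round is not vertical.

If the pure steps of a horizontal round end at $(x,0)$, the next round starts at $(Bx-q,p)$. It is horizontal only if $Bx\geq1$, and then its pure steps end at $(Bx-1,0)$. Since $x\leq q<1$ and $B^2-B-1<0.07$, there are at most three consecutive horizontal rounds. If there are three, then $B^2q\geq B+1$, so $q>0.97$, and the pure steps of the third one end with $x<0.07$. The next two rounds then start at points with $x>0.85$, $y=-p$ and with $x>0.4$, $y=-(B-1)p$, so they are not horizontal.

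Hence any $n$ consecutive rounds include at most $\tfrac23n+O(1)$ horizontal ones. Since $B^3>4$ and $B^2>2$, both sides grow exponentially, up to a constant factor, until they reach $t$. Two rounds later, and from then on, the width is always at least $t$. The height is at least $t$ at times separated by bounded gaps. At such a time, the mixed step produces the required rectangle. \hfill $\Box$

\begin{Claim}
Let $Q\subset\Omega$ be a square of side $\ell\leq t$ on which $|s|\preceq t$. Then $\Omega$ contains a rectangle with one side $\succeq\ell/t$ and the other side $\succeq\min(\ell/t,t)$.
\label{HOLE}
\end{Claim}
\noindent
{\sl Proof.} Let $z$ satisfy $x>0>y$ and $\|z\|\leq d$. By Lemma \ref{PARAM}, we have $T^nz=B^nz-\lambda_nf$ as long as $B^nd<pK^{-2}$. A rectangle of such points is thus expanded by a factor $\succeq1/d$ without being cut. So it suffices to find a rectangle of $\Omega$ in a mixed quadrant, within a distance $d\preceq t$ of the origin, with sides $\succeq\ell$ and $\succeq\min(\ell,td)$.

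Iterate $Q$ as long as it is contained in a pure quadrant. Until the quadrant changes, $s$ is multiplied by $1+o(1)$ in total, and afterwards the square stays in $(-t,t)^2$. So we obtain a square of side at least $\ell$ that meets a mixed quadrant and lies within a distance $\preceq t$ of the origin. It is cut by at most one axis, because $0\notin\Omega$. If half of it lies in the mixed quadrant, we are done.

Otherwise, it contains a square $E\times(0,h)$ with $h=\ell/2$ and $E\subset(h,\infty)$. This holds up to $\Sigma$ and to the exchange of $x$ and $y$, which both commute with the pure steps. The numbers $d_j=t_j/a_j$ satisfy $d_{j+1}<d_j/2$ for $j<K$, and $d_{k-1}>1$. After halving $E$ and $h$, we may assume that $E$ contains none of them, and that $s\geq\tfrac14\sup E$ on the square. By Lemma \ref{RENORM} (i), for $k\leq j\leq K$, the map $z\mapsto a_jz-t_j\one$ is an iterate of $T$ on $(0,d_{j-1})^2\cap{\cal R}$.

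Suppose first that $E\subset(d_j,d_{j-1})$ with $k\leq j\leq K$. The image of the square under this map has $x>0$. Its part with $y<0$ has width at least $h$ and height at least $\min(h,t_j)$, and it lies within a distance $d\asymp\sup E$ of the origin. Moreover $t_j\geq(a_{k-1}-1)d_{j-1}\succeq td$. This is the required rectangle.

Suppose next that $E\subset(0,d_K)$. Iterate $z\mapsto Bz\mp t_K\one$. Each time, keep a piece that lies in one quadrant and retains at least half of both sides, and stop when this quadrant is mixed. The $n$-th image of $z$ is $B^nz-t_K\lambda_n\one$ as long as $B^n\sup E<t_KK^{-2}$, so no cut occurs until then. Each step multiplies $|s|$ by $B$, and $|s|<t_K$ while the piece is in a pure quadrant. So the process stops after $O(\ln K)$ further steps, with both sides $\succeq\ell$. \hfill $\Box$
\medskip

\noindent
{\bf Proof of Proposition \ref{DIAG}:} Call a point $z$ {\sl $n$-safe} if $|s(\Phi^iz)|\geq2^{n+3}t$ for $0\leq i\leq n$. Consider a sequence of points that starts within $t$ of $z$ and proceeds by rounds or by applications of $\Phi$. After $i$ steps, it is within $3\cdot2^it$ of $\Phi^iz$. If $z$ is $n$-safe, the sequence therefore avoids $\{|s|<2t\}$ for $n$ steps.

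Let $n(\ell)=\lceil C\ln(2t/\ell)\rceil+12$, with $C$ from Claim \ref{GROW}. Then
\begin{equation}
\text{no square of side $\ell\leq t$ in $\Omega$ has an $n(\ell)$-safe centre.}
\label{SAFE}
\end{equation}
Indeed, Claim \ref{GROW} would give a square of side $1.6t$. It contains $\Gamma+\Pi$ for a horizontal segment $\Gamma$ of length $t/20$. The curve $\Phi^{12}\Gamma$ is longer than $6t$, which contradicts Claim \ref{TUBE}.

Now start from any square in $\Omega$, of side $\ell\leq t$, and apply Claim \ref{GROW}. Either the sides reach $t$, or we meet $\{|s|<2t\}$. In the latter case, Claim \ref{HOLE} gives a square of side $\succeq\min(\ell/t,t)$, which is either larger than $2\ell$ or $\succeq t$. By repeating this, we find a square in $\Omega$ of side $\ell_0\leq t$ with $\ell_0\succeq t$.

We have $n(\ell_0)=O(\ln r)$, and by \eqref{SAFE} the centre of this square is not $n(\ell_0)$-safe. At the first time at which the safety condition fails, Claim \ref{GROW} provides a square of side $\succeq t$ on which $|s|\preceq t$. By Claim \ref{HOLE}, the set $\Omega$ contains a rectangle with sides $\succeq1$ and $\succeq t$. So there are a number $\ell_1\leq t$ with $\ell_1\succeq t$, and a horizontal or vertical segment of length $\sigma\succeq1$, all of whose points are centres of squares of side $\ell_1$ in $\Omega$.

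A monotone curve of length $\sigma$ has a sub-curve of length $\sigma/4$ on which $|s|\geq\sigma/4$. Applying this repeatedly to the images under $\Phi$, we find a point $z$ of the segment such that $|s(\Phi^iz)|\geq4^{-i-1}\sigma$ for $0\leq i\leq n(\ell_1)$. Since $n(\ell_1)=O(\ln r)$, this bound is $\succeq1$, whereas $2^{n(\ell_1)+3}t\preceq t$. So $z$ is $n(\ell_1)$-safe for large $r$, which contradicts \eqref{SAFE}. None of the constants depends on $\Omega$, and the proof is complete. \hfill $\Box$

\end{document}
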